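\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[colorlinks = true, linkcolor = blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\GL{{\rm GL}}

\begin{document}

\title{On the Dani--Mandal Criterion for Surjectivity of Power Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ be a nilpotent normal subgroup of a group $G$, with a central series whose
quotients are finite-dimensional vector spaces acted on linearly by $G$, and let
$k\in\N$ be invertible in the field of scalars. Dani and Mandal gave a sufficient
condition for a coset of $N$ to consist of $k$-th powers, and showed it to be necessary
when $G/N$ is abelian. We give a short proof of their theorem, over an arbitrary field.
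Sufficiency is proved together with a uniqueness statement for the roots, and necessity
is then deduced from the uniqueness, by conjugating one root by another.
\end{abstract}

\section{Introduction}

Let $G$ be a group and, for $k\in\N$, let $P_k:G\to G$ be the map $g\mapsto g^k$. Much of
the interest in the images of these maps comes from McCrudden's theorem \cite{Mc}, by
which the exponential elements of a connected Lie group are those lying in $P_k(G)$ for
every $k$. Chatterjee \cite{C} determined when $P_k$ is surjective for a connected
solvable Lie group, and Dani \cite{D} determined when a coset of a suitable nilpotent
normal subgroup of such a group consists of exponential elements.

In \cite{DM} Dani and Mandal obtained a criterion of the latter kind for power maps of
abstract groups, and applied it to solvable algebraic groups, solvable Lie groups and
radicals of Lie groups; for a later application, to groups over local fields, see
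\cite{MR}. The aim of this note is to give a simpler proof of their criterion.

The setting is as follows. Let $\F$ be a field, $N$ a normal subgroup of $G$, and
$$N=N_0\supset N_1\supset\cdots\supset N_r=\{e\}$$
a central series of $N$ whose terms are normal in $G$. We assume that every
$N_{j-1}/N_j$ is a finite-dimensional vector space over $\F$, on which $G$ acts linearly
by conjugation. In the language of \cite{DM}, $N$ is $\F$-{\it nilpotent} and the action
is $\F$-{\it linear}. The series being central, $N$ acts trivially on the quotients, so
they are modules for $A=G/N$. We fix $k\in\N$ which is not divisible by the
characteristic of $\F$ (no restriction in characteristic $0$). These hypotheses are in
force throughout.

\begin{theorem}[{\cite[Theorem 1.1]{DM}}]\label{T}
Let $x\in G$ and $a=xN$. Denote by $B^*$ the set of $b\in A$ such that $b^k=a$ and, in
each of the spaces $N_{j-1}/N_j$, $1\leq j\leq r$, all vectors fixed by $a$ are fixed
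by $b$.

i) If $b\in B^*$ and $n\in N$, then $xn=y^k$ for some $y\in G$ with $yN=b$.

ii) If $A$ is abelian and $xN\subset P_k(G)$, then $B^*\neq\emptyset$.
\end{theorem}

Our proof also gives the following count.

\begin{corollary}\label{Cor}
Suppose that $A$ is abelian. Then every element of $xN$ has at least $|B^*|$ roots of
order $k$ in $G$, and some element of $xN$ has exactly $|B^*|$.
\end{corollary}

The only earlier proof of Theorem~\ref{T} known to us is that of \cite{DM}; we refer to
the arXiv version. It begins with the case where $N$ is a vector space. There (i) is
obtained by an induction on the dimension of a generalised eigenspace. For (ii), the
Jordan canonical form and the isotypical decomposition of the largest semisimple quotient
are used to confine the unwanted $k$-th powers to a finite union of subspaces, which has
to be a proper subset. The general case of (ii) is then reached by an induction on a
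statement concerning all subsets of $\{b\in A\mid b^k=a\}$.

We need none of these decompositions, and no covering argument. The point is that the
root $y$ in (i) is unique. Using this we show that, over an irreducible quotient, the
unwanted $k$-th powers amount to {\it at most one element}, so that they can be avoided
even when $\F$ is finite.

Several ingredients are borrowed. The notion of regularity used below is Chatterjee's
$P_k$-regularity, and for solvable Lie groups the existence part of
Proposition~\ref{P1} is \cite[Proposition~3.5]{C}. Formula~(\ref{power}) is standard. It
occurs in \cite{DM}, as does the plan of choosing an element of $xN$ first modulo the last
term of the series. Irreducible subquotients are used in both \cite{D} and \cite{DM}.
That uniqueness of roots forces commutation is a classical device in the theory of groups
with unique roots (see \cite{B}). What we add is the use of this device in
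Proposition~\ref{P2}.

In \S\,2 we restate the condition defining $B^*$, and in \S\,3 we prove the theorem and the
corollary. No result from the literature is needed in the proofs.

\section{Linear actions and regular elements}

Let $\sigma:G\to\GL(V)$ be a linear action on a finite-dimensional $\F$-vector space $V$.
For $g\in G$ put
$$\theta_g=I+\sigma(g)+\cdots+\sigma(g)^{k-1},$$
where $I$ is the identity transformation. If $V$ is a normal subgroup of $G$ and
$\sigma(g)v=gvg^{-1}$, then for all $v\in V$ we have, in the group $G$,
\begin{equation}\label{power}
(vg)^k=v\,(gvg^{-1})\cdots(g^{k-1}vg^{-(k-1)})\,g^k=\theta_g(v)\,g^k .
\end{equation}

\begin{lemma}\label{L}
The operator $\theta_g$ is invertible if and only if every vector fixed by $g^k$ is fixed
by $g$.
\end{lemma}

\begin{proof}
We have $\sigma(g)^k-I=\theta_g(\sigma(g)-I)=(\sigma(g)-I)\theta_g$. The first equality
gives the ``only if'' part. For the converse let $\theta_g(v)=0$. Then $v$ is fixed by
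$g^k$, hence by $g$, so that $kv=\theta_g(v)=0$ and $v=0$.
\end{proof}

Call $g\in G$ {\it regular} if $\theta_g$ is invertible on every $N_{j-1}/N_j$. This
depends only on the coset $gN$, and by Lemma~\ref{L}
\begin{equation}\label{Bstar}
B^*=\{gN\mid g \hbox{ is regular and } g^k\in xN\}.
\end{equation}

Refine the series $\{N_j\}$ by means of a composition series of each of the $G$-modules
$N_{j-1}/N_j$, omitting repeated terms. The new series satisfies the same hypotheses. It
also has the same regular elements, since the determinant of $\theta_g$ on a module is the
product of its determinants on the composition factors. We may and shall therefore assume
that {\it each $N_{j-1}/N_j$ is a nonzero irreducible $G$-module}.

\section{Proof of Theorem~\ref{T}}

We prove two propositions, each by induction on $r$; both are trivial for $r=0$. For
$r\geq1$ we write $V=N_{r-1}$. The group $G/V$, with the series $\{N_j/V\}$ of length
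$r-1$, satisfies our hypotheses. An element $g$ is regular if and only if $gV$ is regular
in $G/V$ and $\theta_g$ is invertible on $V$.

\begin{proposition}\label{P1}
If $g$ is regular, then $P_k$ maps $gN$ bijectively onto $g^kN$.
\end{proposition}

\begin{proof}
Let $z\in g^kN$. By the induction hypothesis there is exactly one coset $Vh\subset gN$
with $h^k\in Vz$, and any $k$-th root of $z$ in $gN$ must lie in it. As $h\in gN$, the
operator $\theta_h$ is invertible on $V$. So by (\ref{power}) there is exactly one $v\in V$
with $(vh)^k=z$.
\end{proof}

\begin{proposition}\label{P2}
If $A$ is abelian, then every coset $xN$ contains an element which has no non-regular
$k$-th root.
\end{proposition}

\begin{proof}
By the induction hypothesis there is $z\in xN$ such that $gV$ is regular in $G/V$ whenever
$g^k\in Vz$. The coset $Vz$ has at least two elements, so it is enough to show that at most
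one of them has a non-regular $k$-th root. Thus let $g$ and $h$ be non-regular, with
$g^k,h^k\in Vz$. We show that $g^k=h^k$.

Since $gV$ and $hV$ are regular, $\theta_g$ and $\theta_h$ have nonzero kernels in $V$.
These kernels are $G$-invariant, because $G$ acts on $V$ through the abelian group $A$. As
$V$ is irreducible,
$$\theta_g=\theta_h=0 \quad\hbox{on } V.$$

Now put $g'=hgh^{-1}$. Then $g'\in gN$, since $A$ is abelian. Also $g'^kV=g^kV$, since $hV$
commutes with $h^kV=g^kV$. The injectivity in Proposition~\ref{P1}, applied to the regular
element $gV$ of $G/V$, gives $g'\in Vg$. As $\theta_g=0$ on $V$, it follows from
(\ref{power}) that $g'^k=g^k$; that is, $h$ commutes with $g^k$.

Hence $h$ fixes the vector $v=h^kg^{-k}\in V$, and $kv=\theta_h(v)=0$. Therefore $v=0$,
which means that $g^k=h^k$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{T}}: (i) By (\ref{Bstar}) we have $b=gN$ with $g$
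regular and $g^kN=xN$. By Proposition~\ref{P1}, $xn=y^k$ for a unique $y\in gN$.

(ii) Take an element of $xN$ as in Proposition~\ref{P2}. By hypothesis it has a $k$-th root
$y$. Then $y$ is regular, and $yN\in B^*$ by (\ref{Bstar}). \qed

\bigskip
\noindent{\it Proof of Corollary~\ref{Cor}}: As just seen, every element of $xN$ has exactly
one $k$-th root in each of the cosets $b\in B^*$. By (\ref{Bstar}), the element provided by
Proposition~\ref{P2} has no others. \qed

\end{document}
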